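\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\res}{res}

\begin{document}

\begin{center}
{\huge Counting Dibaryons of Every Degree}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Quantizing wrapped D3-branes predicts that the dibaryons in a divisor class $L$ of a Calabi-Yau cone form the $N$th symmetric power of the space of sections of $L$. We derive this prediction from the gauge theory for every $N$ and every $L$. The cone may be any isolated threefold singularity whose quiver is a noncommutative crepant resolution with an $SU(N)$ node, and it need not be toric. For each class we construct the operators explicitly and prove that, apart from nilpotents, there are no others with the same charges. For the del Pezzo surfaces this matches dibaryons with curves of every degree, once operators that agree on separated branes are identified. For the $ADE$ generalized conifolds it gives the whole classical scalar chiral ring modulo nilpotents, with its generators and a closed formula for its Hilbert series.
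\end{abstract}

\section{Introduction}

According to the AdS/CFT correspondence \cite{Mal,KW}, $N$ D3-branes at the tip of a Calabi-Yau cone $\Y$ with base $\X$ can be described either by a quiver gauge theory or by strings on $AdS_5\times\X$. Dibaryons test this duality beyond supergravity. They are determinant operators in the gauge theory and D3-branes wrapped on three-cycles of $\X$ in the string theory \cite{GK}.

When $\X$ is a circle bundle over a surface $\V$, a static brane lies over a holomorphic curve $C\subset\V$. Herzog and McKernan \cite{HM} showed that its conformal dimension is
\begin{equation}
\Delta=-3N\,\frac{K_\V\cdot C}{K_\V\cdot K_\V}\ ,
\label{HMformula}
\end{equation}
and compared this formula with the gauge theories for the first six del Pezzo surfaces and for the generalized conifolds of \cite{GNS}. They also matched the number of lightest dibaryons with the number of curves of least degree, for these del Pezzos and for the $A_k$ conifolds. They left open the counting in higher degree, and all counting for the $D$ and $E$ conifolds.

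The dimensions have since been understood quite generally \cite{IW2,HW,BZ,Eager}. For the counting there is a precise prediction. Supersymmetric branes, static or not, correspond to divisors in $\Y$ \cite{Mik}. Let $U$ be the cone without its tip, let $L$ be a line bundle on $U$, and put $P=H^0(U,L)$. The branes in the class $L$ are parametrized by the projective space of $P$. Quantizing this space with $N$ units of flux gives the symmetric power $S^NP$ \cite{Beasley,BFZ}. Butti, Forcella, Hanany, Vegh and Zaffaroni conjectured a corresponding symmetric product formula for the baryonic sectors of the chiral ring, and tested it on toric examples \cite{FHZ,BFHVZ}.

Outside the toric case the gauge groups typically have unequal ranks, and it is no longer clear which operators should be counted. Beil and Berenstein \cite{BB} proposed that a dibaryon is the determinant of a map of vector bundles, and that the brane wraps its zero locus. Tachikawa and Yagi \cite{TY} used such determinants to classify a family of dibaryons on $T^{1,1}/\Gamma$. Low degree del Pezzo dibaryons were counted in \cite{BP,FHK}. Related results on quiver semi-invariants and Cox rings appear in \cite{Yam,BCS}.

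In this paper we treat all degrees and all $N$ at once. Write $\cC_N(\theta)$ for the part of the classical scalar chiral ring with baryonic charges $\theta$. To each $L$ we attach a charge $\theta_L$ and an explicit injective map $\sigma$, and we prove that
\begin{equation}
\cC_N(\theta_L)=\sigma(S^NP)\oplus\{\mbox{nilpotent operators}\}\ .
\label{intro}
\end{equation}
No relations other than the F-terms are used. For the generalized conifolds every charge is some $\theta_L$, so (\ref{intro}) describes the whole ring. In a theory with anomalous $U(1)$'s there are further charges. We show that each operator carrying one of them agrees, when the $N$ branes are separated, with exactly one of the operators in $\sigma(S^NP)$.

We begin by proving (\ref{intro}) and recovering (\ref{HMformula}) for these operators. Next we apply the result to $\mathbf{S}^5$ and $T^{1,1}$, where it can be compared with earlier work. We then count the dibaryons of the del Pezzo surfaces, including the seventh and eighth. Finally we find the spectrum of the generalized conifolds. For $D_k$ with $k$ odd it contains dimensions that were excluded in \cite{HM}.

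\section{The Algebra of the Dibaryon}

\subsection{Quivers, Bundles and Determinants}

Let $\Y=\mathrm{Spec}\,R$, where $R$ is a finitely generated, positively graded, normal Gorenstein domain of dimension three. We assume that $U$ is smooth. The gauge group is $\prod_{i=0}^rSU(Nn_i)$. Let $\cA$ be the algebra of paths in the quiver modulo the F-terms. It is graded by R-charge, which we take to be positive on every field.

We assume that $\cA$ is a noncommutative crepant resolution of $R$ \cite{VdB}. This means that there are graded reflexive $R$-modules $M_i$ of rank $n_i$ with the following properties. The paths from node $j$ to node $i$ form $\Hom_R(M_j,M_i)$, so that $\cA=\End_R(M)$ with $M=\bigoplus M_i$. Moreover $\cA$ is Cohen-Macaulay over $R$ and has global dimension three. The $M_i$ are then vector bundles on $U$. Until section \ref{sec:anom} we also assume $n_0=1$. Tensoring all the $M_i$ with a line bundle, we may take $M_0=R$.

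Take the polynomial ring in the matrix entries of the fields and divide by the entries of the F-terms. The classical scalar chiral ring $\cC_N$ is the subring invariant under $\prod SL(Nn_i)$. It is the direct sum of the spaces $\cC_N(\theta)$ on which $\prod GL(Nn_i)$ acts by $\prod(\det g_i)^{\theta_i}$. Since an overall scalar acts trivially, $\sum\theta_in_i=0$.

Let $G$ and $G'$ be direct sums of copies of the $M_i$, and let $[G]\in\Z^{r+1}$ record the multiplicities. A map $f:G\to G'$ is a matrix of paths. If $G$ and $G'$ have the same rank, then substituting the fields into $f$ gives a square matrix. Its determinant is an operator $\Det f$ of charge $[G']-[G]$. We suppress signs that come from the ordering of bases. We need two results of invariant theory.
\begin{itemize}
\item $\cC_N(\theta)$ is spanned by the $\Det f$ with $[G']-[G]=\theta$ \cite{DW,SVdB,DZ}.
\item The ring $\cC_N(0)$ is generated by the traces of closed paths \cite{LBP}.
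\end{itemize}
Both are stated there for quivers without relations. They survive the F-terms because the gauge group is reductive.

Now place the $N$ branes at points $y_1,\dots,y_N$ of $U$. This gives a solution of the F-terms in which the vector space at node $i$ is $\bigoplus_aM_i|_{y_a}$. Evaluated on these solutions, an operator of charge $\theta$ becomes a section, in each variable $y_a$, of the line bundle
\begin{equation}
L_\theta=\bigotimes_i(\det M_i)^{\theta_i}\ .
\end{equation}
Exchanging two branes multiplies it by $(-1)^{\sum\theta_in_i}=1$. Thus we have a restriction map
\begin{equation}
\res:\cC_N(\theta)\longrightarrow S^NH^0(U,L_\theta)\ ,\qquad
\res\Det f=(\det f)^{\otimes N}\ .
\label{res}
\end{equation}
Here $S^N$ denotes symmetric tensors over $\CC$, and $\det f$ is the determinant of $f$ as a map of bundles. That $\Det f$ corresponds to the divisor $\det f=0$ is the proposal of \cite{BB}.

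\subsection{A Dibaryon for Each Divisor}

Fix $L$. The module $P=H^0(U,L)$ is reflexive, and it can be graded because every divisor class on a cone has a homogeneous representative. Dualizing a presentation of $P^*$ gives an exact sequence $0\to P\to R^a\to R^b$. Since $R=M_0$, the $\cA$-module $\Hom_R(M,P)$ is therefore the kernel of a map between projective modules. The cokernel of that map has projective dimension at most three, so the kernel has projective dimension at most one.

Graded projective $\cA$-modules are sums of shifts of the $\Hom_R(M,M_i)$. Hence there is an exact sequence
\begin{equation}
0\longrightarrow F_1\stackrel{v}{\longrightarrow}F_0\stackrel{p}{\longrightarrow}P\longrightarrow0\ ,
\label{resolution}
\end{equation}
where $F_0$ and $F_1$ are sums of the $M_i$, such that every map from an $M_i$ to $P$ factors through $p$. Define
\begin{equation}
\theta_L=[F_0]-[F_1]-[M_0]\ .
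\end{equation}
Taking determinants in (\ref{resolution}) identifies $L_{\theta_L}$ with $L$.

Given $s\in P$, choose $\tilde s\in F_0$ with $p(\tilde s)=s$, and form
\begin{equation}
f_s=(v,\tilde s):F_1\oplus R\longrightarrow F_0\ .
\end{equation}
Then $\det f_s=s$. Two choices of $\tilde s$ differ by an element of the image of $v$, so a column operation shows that $\Det f_s$ depends only on $s$.

Because $n_0=1$, the element $\tilde s$ fills exactly $N$ columns of the matrix of fields. So $\Det f_s$ is a homogeneous polynomial of degree $N$ in $s$. By polarization there is a unique linear map
\begin{equation}
\sigma:S^NP\longrightarrow\cC_N(\theta_L)\ ,\qquad \sigma(s^{\otimes N})=\Det f_s\ .
\end{equation}
By (\ref{res}), $\res\circ\,\sigma$ is the identity. Every state of the quantized brane thus has an operator, and the F-terms impose no linear relations among these operators.

\subsection{Completeness}

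To see that nothing has been missed, we first show that $v$ is rigid. Precisely, every map $u:F_1\to F_0$ can be written as
\begin{equation}
u=av+vb\ ,\qquad a\in\End F_0\ ,\quad b\in\End F_1\ .
\label{rigid}
\end{equation}
Depth arguments of the following kind are familiar from \cite{IyW}, and rigid presentations are studied in \cite{DF}.

On $U$, the sequence (\ref{resolution}) consists of vector bundles. Dualizing it and tensoring with $L$ gives
\[
0\to\cO_U\to F_0^*\otimes L\to F_1^*\otimes L\to0\ .
\]
Now $H^1(U,\cO_U)=0$, because $R$ is Cohen-Macaulay of dimension three. Hence $pu=hv$ for some $h:F_0\to P$. Factor $h$ as $pa$. Then $p(u-av)=0$, so $u-av=vb$ for some $b$. This proves (\ref{rigid}). The same argument applies if an identity block is added to $v$.

Let $f:G\to G'$ be any map of charge $\theta_L$. Comparing multiplicities gives $G'\oplus F_1\oplus R\cong F_0\oplus G$. Add the identity of $F_1\oplus R$ to $f$, and the identity of $G$ to $v$. Neither $\Det f$ nor $\sigma$ changes, and $f$ now has the same source and target as $f_s$. So we may write $f=(v+u,w)$ for some $u:F_1\to F_0$ and $w\in F_0$.

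Introduce a formal parameter $\ep$. We claim that there are power series $g_j\in1+\ep\End(F_j)[[\ep]]$ such that
\[
g_0\,(v+\ep u)\,g_1=v\ .
\]
Suppose this holds up to an error $\ep^ku_k+O(\ep^{k+1})$, and write $u_k=av+vb$. Replacing $g_0$ by $(1-\ep^ka)g_0$ and $g_1$ by $g_1(1-\ep^kb)$ removes the error at order $k$. The claim follows by induction. Taking determinants,
\begin{equation}
\Det(v+\ep u,w)=(\Det g_0)^{-1}(\Det g_1)^{-1}\,\Det(v,g_0w)\ .
\end{equation}
The coefficients of the first two series on the right lie in $\cC_N(0)$, and those of the third lie in $\sigma(S^NP)$. The left side is a polynomial in $\ep$ whose coefficients add up to $\Det f$. Since the $\Det f$ span the sector,
\begin{equation}
\cC_N(\theta_L)=\cC_N(0)\cdot\sigma(S^NP)\ .
\label{module}
\end{equation}

It remains to absorb the mesons. An element $\rho\in R$ is a sum of closed paths at node $0$, and so gives an $N\times N$ matrix. We have
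\[
\Det f_{(1+\ep\rho)s}=\Det(1+\ep\rho)\,\Det f_s\ .
\]
The term linear in $\ep$ shows that multiplication by $\Tr\rho$ preserves $\sigma(S^NP)$.

A closed path $c$ of positive length at node $i$ is an endomorphism of the bundle $M_i$, and as such it has a trace $\tau(c)\in R$. Put
\begin{equation}
\kappa_c=\Tr c-\Tr\tau(c)\ .
\end{equation}
We claim that $\kappa_c$ is nilpotent. By the Nullstellensatz, it is enough to show that it vanishes on every finite dimensional $\cA$-module. Traces add over composition factors, so we may take the module to be simple. The center $R$ then acts through a point $y\in\Y$. If $y\in U$, the fiber of $\cA$ at $y$ is the matrix algebra $\End(M|_y)$. The module is $M|_y$, and $\kappa_c=0$ by the definition of $\tau$. If $y$ is the tip, the fiber of $\cA$ is a finite dimensional graded algebra. Its elements of positive degree act as zero on simple modules, so both traces vanish.

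Let $J\subset\cC_N(0)$ be the ideal generated by the $\kappa_c$. The ring $\cC_N(0)$ is generated by the $\Tr\rho$ and the $\kappa_c$. Also $\res$ kills nilpotents and is injective on $\sigma(S^NP)$. Combining these facts with (\ref{module}), we obtain our main result. For every $N\geq1$ and every line bundle $L$ on $U$,
\begin{equation}
\cC_N(\theta_L)=\sigma(S^NP)\ \oplus\ J\cdot\sigma(S^NP)\ ,
\label{main}
\end{equation}
and the second summand is exactly the set of nilpotent operators of charge $\theta_L$.

If every closed path passes through node $0$, then $J=0$ by cyclicity of the trace. In general, let $h_L(t)$ be the Hilbert series of $P$ and let $Z_{N,L}(t)$ count the operators of charge $\theta_L$ modulo nilpotents. Then (\ref{main}) gives
\begin{equation}
\sum_{N\geq0}\nu^NZ_{N,L}(t)=\exp\sum_{k\geq1}\frac{\nu^k}{k}\,h_L(t^k)\ .
\label{PE}
\end{equation}

\subsection{Anomalous Charges and Seiberg Duality}
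\label{sec:anom}

If the map $\theta\mapsto L_\theta$ is injective, every charge is some $\theta_L$ and (\ref{main}) describes all of $\cC_N$. Otherwise several charges have the same $L$. In the del Pezzo theories they differ by charges under the two anomalous $U(1)$'s \cite{HW}.

The map (\ref{res}) sends all of these sectors into $S^NP$, and $\sigma$ is a right inverse. So each of their operators agrees on separated branes with exactly one element of $\sigma(S^NP)$. To say this for the whole ring, trivialize $L_\theta$ on a basis of the lattice of charges for which it is trivial. Then $\res$ becomes a surjective ring homomorphism
\begin{equation}
\cC_N\longrightarrow\bigoplus_{L\in\Pic U}S^NH^0(U,L)\ .
\label{cox}
\end{equation}
Its kernel includes identifications between dibaryons with different anomalous charges. The quantum relations of Beasley and Plesser \cite{BP} are of this type. We take (\ref{cox}) as the definition of these identifications and do not derive them from the dynamics.

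A Seiberg dual quiver need not have an $SU(N)$ node, but (\ref{cox}) is surjective in that case too. Let $D\subset U$ be the zero scheme of a section $s$, which we may assume nonempty. Consider the $\cA$-module $\mathcal{F}=H^0(U,M^*\otimes\cO_D)$. It is the direct image across the tip of a Cohen-Macaulay sheaf of dimension two. So it is finitely generated, with depth two at each closed point of its support. By the Auslander-Buchsbaum formula for $\cA$ \cite{IyW}, it has projective dimension one.

Since $\cA$ is positively graded and has finite global dimension, $K_0(\cA)$ is generated by the $\Hom_R(M,M_i)$ \cite{Quillen}. After adding an identity block, a projective resolution of $\mathcal{F}$ therefore comes from a map $f:G\to G'$ between sums of the $M_i$. On $U$ the cokernel of $f$ is $\cO_D$, so $\det f$ has divisor $D$. The only units of $R$ are constants, so $\det f$ is a multiple of $s$. Thus the image of (\ref{cox}) contains every $s^{\otimes N}$, and these span. The spectrum (\ref{cox}) is consequently the same for all noncommutative crepant resolutions of $\Y$.

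\subsection{Conformal Dimensions}
\label{sec:dim}

We now check that the operator attached to a homogeneous section has the dimension of the wrapped brane. This was shown for del Pezzo and toric cones in \cite{HW,BZ}. The general argument below uses Eager's expansion of the Hilbert series \cite{Eager}, and we include it for completeness.

Grade by R-charge and set $t=e^{-\ep}$. As $\ep\to0$ we have $h_R\sim a_\Y/\ep^3$, and $h_{\cO_D}\sim a_D/\ep^2$ for a homogeneous divisor $D$. For a graded reflexive module $G$, define its slope $\mu(G)$ by
\[
h_G=\mathrm{rk}(G)\,h_R\,\bigl(1-\mu(G)\ep+O(\ep^2)\bigr)\ .
\]
Choose a graded free submodule of $G$ of full rank. The quotient contributes at order $\ep^{-2}$ only through its divisor. It follows that
\begin{equation}
\mathrm{rk}(G)\,\mu(G)=\mu(\det G)\ ,\qquad \mu(L)=\deg s-a_D/a_\Y\ ,
\label{slope}
\end{equation}
for any homogeneous section $s$ of $L$ with divisor $D$. In particular slopes add under tensor products.

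Shift the gradings of the $M_i$ so that all their slopes vanish. This replaces the superconformal R-symmetry $\sR$ by $\sR'=\sR+\sB$. Here $\sB$ has charge $\beta_i-\beta_j$ on a field from $j$ to $i$, for some numbers $\beta_i$. We will show that $\sB=0$.

In the new grading, the matrix $H$ of Hilbert series of the $\Hom_R(M_j,M_i)$ satisfies $H_{ij}=n_in_jh_R+O(1/\ep)$. Because $\cA$ is a Calabi-Yau algebra and the superpotential has charge two, we also have $c(\ep)H=e^\ep$ \cite{Ginz,Eager}. Here
\[
c(\ep)=2\sinh\ep-\sum_{a:j\to i}\left(e^{-\ep(\sR'_a-1)}\,\mathbf{e}_{ij}-e^{\ep(\sR'_a-1)}\,\mathbf{e}_{ji}\right)=\sum_kc_k\ep^k\ ,
\]
and the $\mathbf{e}_{ij}$ are matrix units. Dividing one column of $H$ by $h_R$ gives $c(\ep)\bigl(n+\ep^2z+O(\ep^3)\bigr)=O(\ep^3)$ for some vector $z$. Hence
\[
c_0n=0\ ,\qquad c_1n=0\ ,\qquad c_2n+c_0z=0\ .
\]
The second equation says that $\sR'$ is anomaly free. Then so is $\sB$, which means that $c_0b=0$ for $b_i=n_i\beta_i$. As $c_0$ is antisymmetric, the third equation gives $b^Tc_2n=0$. This is the statement $\Tr\sR'^2\sB=0$, the trace being over fermions.

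Next, $\Tr\sB^k$ is proportional to $\sum(c_0)_{ij}n_in_j(\beta_i-\beta_j)^k$ for $k=1,3$. It vanishes because $c_0n=c_0b=0$. The conditions of $a$-maximization \cite{IW} are $9\Tr\sR^2\sB=\Tr\sB$, and $\Tr\sR\sB^2<0$ unless $\sB=0$. But
\[
0=\Tr\sR'^2\sB=\Tr\sR^2\sB+2\Tr\sR\sB^2+\Tr\sB^3=2\Tr\sR\sB^2\ ,
\]
so indeed $\sB=0$.

The $M_i$ therefore have equal slopes in the original grading, and $\mu(L_\theta)=0$. By (\ref{slope}), a section with divisor $D$ has R-charge $a_D/a_\Y$. The coefficients $a_\Y$ and $a_D$ compute the volumes of $\X$ and of the wrapped cycle $\mathcal{H}=D\cap\X$ \cite{BH,MSY}. Thus the dimension of $\Det f_s$ is
\begin{equation}
\Delta=\frac{3N}{2}\,\frac{a_D}{a_\Y}=\frac{\pi N}{2}\,\frac{\Vol(\mathcal{H})}{\Vol(\X)}\ .
\label{dimension}
\end{equation}
When $\X$ fibers over $\V$, sections of $-K_\V$ have R-charge two. Riemann-Roch then gives $a_D/a_\Y=-2K_\V\cdot C/K_\V^2$, and (\ref{dimension}) becomes (\ref{HMformula}).

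\section{Determinants on $\mathbf{S}^5$ and $T^{1,1}$}

\subsection{The Five-Sphere}

Here there is one node, with three adjoint fields of $U(N)$, and $R=\CC[X,Y,Z]$. The only line bundle is trivial, and $\Det f_s$ is the determinant of the matrix $s(X,Y,Z)$. Linear $s$ give the maximal giant gravitons, with $\Delta=N$. Since $J=0$, equation (\ref{main}) says that the invariants of three commuting matrices form $S^NR$, without nilpotents. This is a known theorem \cite{Vac}, and it provides a check on our argument.

\subsection{The Conifold}

The conifold quiver has two nodes, with fields $A_1,A_2$ from node $0$ to node $1$ and $B_1,B_2$ going back. We have $\Pic U=\Z$, generated by $M_1$. The charge $\theta=(-b,b)$ has $L_\theta=M_1^{\otimes b}$, so every charge is a $\theta_L$.

For $b=1$, the operator $\Det f_s$ is the determinant of a sum of paths from node $0$ to node $1$. For $b=2$, write $s=A_1s_1+A_2s_2$ with $s_1,s_2\in M_1$. The operator is the $2N\times2N$ determinant
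\[
\Det\begin{pmatrix}A_2&s_1\\-A_1&s_2\end{pmatrix}.
\]

Every closed path passes through node $0$. So for every $N$ the ring has no nilpotents, and $\cC_N=\bigoplus_bS^NH^0(U,M_1^{\otimes b})$. Its Hilbert series follows from (\ref{PE}) and
\begin{equation}
h_b(t)=\sum_{k\geq0}(k+1)(k+|b|+1)\,t^{k+|b|/2}\ .
\end{equation}
This is the formula proposed in \cite{FHZ} and tested at small $N$ in \cite{BFHVZ}.

\section{The del Pezzo Surfaces}

Let $\V$ be $\mathbb{P}^2$ blown up at $n$ general points, let $K$ be its canonical class, and take $R=\bigoplus_kH^0(\V,-kK)$. The quivers built from geometric helices of exceptional bundles are noncommutative crepant resolutions \cite{VdB,BS}. For $3\leq n\leq8$ there are three-block examples that contain a line bundle, and so have an $SU(N)$ node \cite{KN,Wij}.

Since $U$ is a $\CC^*$ bundle over $\V$, we have $\Pic U=\Pic\V/\Z K$. The class of a curve $C$ has
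\[
P=\bigoplus_{k\in\Z}H^0(\V,C-kK)\ .
\]

\subsection{del Pezzos Three to Eight}

For these surfaces the R-symmetry rotates the fiber. A section of $C$ has R-charge $2d/(9-n)$, where $d=-K\cdot C$ is the degree. Equation (\ref{PE}) becomes
\begin{equation}
\sum_N\nu^NZ_{N,C}(t)=\prod_{k\in\Z}\left(1-\nu\,t^{2k+2d/(9-n)}\right)^{-h^0(C-kK)}\ .
\label{dp}
\end{equation}

The exponents are easily found. If a class meets a line $E$ negatively, then $E$ is a fixed component and can be subtracted without changing $h^0$. Each subtraction lowers the degree by one. Either the degree becomes negative, and $h^0=0$, or we reach a nef class $C'$, and $h^0=1+\frac12C'\cdot(C'-K)$ by Kodaira vanishing.

The static branes on curves of class $C$ correspond to the subspace $S^NH^0(\V,C)$ of $S^NP$. So the gauge theory has
\begin{equation}
\binom{N+h^0(C)-1}{N}\quad\mbox{static dibaryons of class $C$, with}\quad\Delta=\frac{3Nd}{9-n}\ .
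\label{static}
\end{equation}

In degree one there is one operator for each line, as found in \cite{HM} for $n\leq6$. The seventh del Pezzo has $56$. The eighth has $240$, together with $N+1$ more from the pencil $|-K|$.

Every effective class of degree two is a sum $E+E'$ of two lines. It has $h^0=1$ if $E\cdot E'\leq0$, and $h^0=1+E\cdot E'$ otherwise. The numbers of such classes are classical:
\[
\begin{array}{c|cccccc}
n&3&4&5&6&7&8\\\hline
h^0=1&15&40&96&243&812&6960\\
h^0=2&3&5&10&27&126&2160\\
h^0=3&0&0&0&0&1&240\\
h^0=4&0&0&0&0&0&1
\end{array}
\]
For example, the sixth del Pezzo has $243+27(N+1)$ static dibaryons of dimension $2N$.

Counting all determinants of a given dimension produces too many operators, as noted in \cite{BP,HM}. Equation (\ref{main}) locates the excess. Within the charge $\theta_L$, the F-terms already remove everything except nilpotents. The rest of the excess lies in sectors with other anomalous charges. For the quiver of the fourth del Pezzo used in \cite{HM}, every closed path passes through one $SU(N)$ node, so $J=0$ as well.

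\subsection{del Pezzos One and Two}

The results (\ref{main}) and (\ref{cox}) do not depend on a metric, so they hold for these two cones also. The true R-symmetry is now irregular \cite{BBC}, and dimensions must be computed from (\ref{dimension}).

Herzog and McKernan found that (\ref{HMformula}) works here even though $\V$ is not K\"ahler-Einstein. Section \ref{sec:dim} explains why. It uses $a$-maximization only along baryonic directions. The agreement therefore holds for the trial R-symmetry that rotates the fiber, whether or not it is the superconformal one.

\section{The $ADE$ Conifolds}

\subsection{The Gauge Theories}

The quiver is the doubled extended Dynkin diagram of a finite group $\Gamma\subset SU(2)$. The $n_i$ are the dimensions of the irreducible representations of $\Gamma$, and $n_0=1$. There are bifundamentals $B_{ij}$ of R-charge $1/2$ and massive adjoints $\phi_i$ of R-charge one. The superpotential is \cite{GNS}
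\[
W=\sum_i\Tr\left(\phi_i\mu_i-\tfrac12m_i\phi_i^2\right)\ ,\qquad \mu_i=\sum_j\pm B_{ij}B_{ji}\ ,
\]
with opposite signs at the two ends of each edge. We keep the traces of the $\phi_i$, so that integrating them out gives a single-trace quartic superpotential. We require $\sum m_in_i=0$, and $m\cdot\alpha\neq0$ for every root $\alpha$ of the finite root system.

The F-terms say that $\phi=\sum\phi_i$ is central and that $\mu_i=m_i\phi_i$. So $\cA$ is a family of the deformed preprojective algebras of Crawley-Boevey and Holland \cite{CBH}. Let $e_i$ be the path of length zero at node $i$. We use the following facts from their paper.
\begin{itemize}
\item $\cA$ is free over $\CC[\phi]$, and $R=e_0\cA e_0$ is commutative.
\item $\Pi=\cA/\phi\cA$ is Morita equivalent to $\CC[z_1,z_2]\rtimes\Gamma$, and has global dimension two. It is the endomorphism ring of the Cohen-Macaulay module $\Pi e_0$ over $R/\phi R=\CC[z_1,z_2]^\Gamma$.
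\item For our choice of $m$, the fibers of $\mathrm{Spec}\,R$ over $\phi\neq0$ are smooth.
\end{itemize}

It follows that $\Y$ is Gorenstein with an isolated singularity, that $\cA$ and $M=\cA e_0$ are Cohen-Macaulay, and that $\cA$ has global dimension three. The map $\cA\to\End_R(M)$ is an isomorphism modulo $\phi$, because $\End_R(M)/\phi$ embeds in $\End(\Pi e_0)=\Pi$. By Nakayama's lemma it is an isomorphism. So the assumptions of section 2 hold.

We can also identify $J$. In $\CC[z_1,z_2]\rtimes\Gamma$, take $g\neq1$ and a linear form $z$. The commutator of $z$ with $\psi g$ is $(z-g\cdot z)\psi g$ for any polynomial $\psi$, and $1-g$ is invertible on linear forms. So modulo commutators only the $g=1$ terms survive in positive degree, and these can be averaged over $\Gamma$. Hence $\Pi/[\Pi,\Pi]$ is spanned by $e_0\Pi e_0$ and the $e_i$.

By Nakayama's lemma, $\cA/[\cA,\cA]$ is spanned by $R$ and the $\phi^\ell e_i$. Since $\kappa_c$ is linear in $c$ and vanishes on commutators and on $R$, the ideal $J$ is generated by
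\begin{equation}
\Tr\phi_i^\ell-n_i\Tr\phi_0^\ell\ ,\qquad \ell\geq1\ .
\label{nil}
\end{equation}
The only linear relation among the $\Tr\phi_i$ is $\sum m_i\Tr\phi_i=0$. So $J\neq0$ for $r\geq2$, and the nilpotents in (\ref{main}) cannot be omitted in general.

\subsection{Line Bundles on the Small Resolutions}

Identify a charge $\theta$ with the weight $\sum_{i\geq1}\theta_i\omega_i$, where the $\omega_i$ are the fundamental weights. Each Weyl chamber determines a small resolution $\widetilde\Y\to\Y$, which is a moduli space of stable representations of dimension $n$ \cite{Kron,CS}. Its fiber $\Sigma$ over $\phi=0$ is the minimal resolution of $\CC^2/\Gamma$. The exceptional curves $C_j\subset\Sigma$ are labeled by the simple roots $\alpha_j$ of the chamber. The bundle $L_\theta$ extends uniquely to $\widetilde\Y$ and has degree $(\theta,\alpha_j)$ on $C_j$.

These degrees determine $\theta$, so $\theta\mapsto L_\theta$ is injective. Writing $P_\theta=H^0(U,L_\theta)$, we obtain an isomorphism of rings
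\begin{equation}
\cC_N/J\cC_N\cong\bigoplus_{\theta}S^NP_\theta\ ,
\label{ADEring}
\end{equation}
where the sum runs over the weight lattice. It remains to compute the Hilbert series $h_\theta$ of $P_\theta$.

For $A_k$ it is quickest to use (\ref{ADEring}) at $N=1$. Call the two fields on the $i$th edge $a_i$ and $b_i$. On any solution of the F-terms the $\phi_i$ are equal. Indeed, if they were not, the circle would break into segments of constant $\phi$ with no fields between them. Summing $\mu_i=m_i\phi_i$ over a segment would force $\phi=0$ on each one.

The remaining equations are $a_ib_i=x-\xi_i\phi$, for a meson $x$ and constants $\xi_i$. They define a reduced ring, free over $\CC[x,\phi]$ on the monomials that contain no product $a_ib_i$. Let $\gamma_i$ be the power of $a_i$ minus the power of $b_i$. The charge $\theta_i=\gamma_{i-1}-\gamma_i$ fixes $\gamma$ up to a common shift. Thus
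\begin{equation}
h_\theta(t)=\frac{1}{(1-t)^2}\sum_{\ell\in\Z}t^{\frac12\sum_{i=0}^k|\gamma_i+\ell|}\ .
\label{Ak}
\end{equation}

For types $D$ and $E$, choose a chamber whose closure contains $\theta$. The degrees $\lambda_j=(\theta,\alpha_j)\geq0$ are the Dynkin labels of the dominant weight $\lambda$ in the Weyl orbit of $\theta$. A line bundle on $\Sigma$ with nonnegative degrees is globally generated and has no $H^1$ \cite{Lip}. By Nakayama's lemma the same is true on $\widetilde\Y$. Hence
\[
P_\theta/\phi P_\theta=H^0(\Sigma,L_\theta)\ ,
\]
and we can compute the character of this space from the fixed points of the R-symmetry on $\Sigma$ \cite{Thom}.

The Dynkin diagram has a trivalent node $*$ and three arms, with $p_a-1$ nodes on arm $a$. The triples $(p_a)$ are $(2,2,k-2)$ for $D_k$ and $(2,3,k-3)$ for $E_k$. Let $\lambda_{a,j}$ be the label of the $j$th node on arm $a$, counting outward.

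The curve $C_*$ is fixed pointwise. The symplectic form of $\Sigma$ has weight one, so the weights of the two coordinates at any fixed point add up to one. In particular the coordinate normal to $C_*$ has weight one. Moving outward, the $j$th curve of an arm has a coordinate of weight $j$ at its inner end. At its outer end is an isolated fixed point with weights $-j$ and $j+1$.

Suppose a local generator of $L_\theta$ along $C_*$ has weight $u$. Crossing the $j$th curve of arm $a$ raises the weight of the generator by $j\lambda_{a,j}$.

To find $u$, note that away from the exceptional curves $L_\theta$ comes from a character of $\Gamma$. So its $|\Gamma|$th power has a nowhere vanishing section of weight zero there. As a rational section on $\Sigma$, it has divisor $-|\Gamma|\sum_j(\lambda,\omega_j)C_j$, since this is the only combination of the $C_j$ with the right degrees. Clearing the pole along $C_*$ shows that $u=(\lambda,\omega_*)$.

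The curve $C_*$ has conormal bundle of degree two, so it contributes $t^u\sum_{\ell\geq0}(\lambda_*+2\ell+1)t^\ell$. Adding the isolated points and restoring the powers of $\phi$, we find
\begin{equation}
h_\theta(t)=\frac{t^{(\lambda,\omega_*)}}{1-t}\left[\frac{\lambda_*+1}{1-t}+\frac{2t}{(1-t)^2}
-\sum_{a=1}^3\sum_{j=1}^{p_a-1}\frac{t^{\,j+\sum_{l\leq j}l\lambda_{a,l}}}{(1-t^j)(1-t^{j+1})}\right].
\label{DE}
\end{equation}
As a check, take $D_4$ and $\lambda=0$. The bracket is $(1+t^3)/(1-t^2)^2$, which is the Hilbert series of the $D_4$ surface singularity. Equations (\ref{PE}), (\ref{Ak}) and (\ref{DE}) give the spectrum for all charges and all $N$.

\subsection{The Lightest Dibaryons}

The leading term of (\ref{DE}) is $(\lambda_*+1)\,t^{(\lambda,\omega_*)}$. The lightest operators of charge $\theta$ therefore have dimension and multiplicity
\begin{equation}
\Delta=\frac{3N}{2}\,(\lambda,\omega_*)\ ,\qquad\binom{N+\lambda_*}{N}\ .
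\label{lightest}
\end{equation}
The nilpotent operators in (\ref{main}) are strictly heavier, so this count is exact in $\cC_N$.

Minimizing over $\lambda\neq0$ amounts to reading off the smallest entries in one column of the inverse Cartan matrix. The minimizers have $\lambda_*=0$, so there is one operator for each weight in their Weyl orbits:
\[
\begin{array}{c|ccccc}
\Gamma&D_4&D_k\ (k\geq5)&E_6&E_7&E_8\\\hline
\Delta&3N/2&3N/2&3N&9N/2&9N\\
\mbox{number}&24&2k&54&56&240
\end{array}
\]
The curve $\phi=0$, found in \cite{HM} to have $\Delta=3N/2$, corresponds to the neutral operator $\Det\phi_0$. In type $E$, every dibaryon that carries baryon number is heavier than this one.

It is stated in \cite{HM} that the dibaryon dimensions in types $D$ and $E$ are multiples of $3N/2$. This needs correction for $D_k$ with $k$ odd. The $2^k$ spinor weights have $(\lambda,\omega_*)=(k-2)/2$, and give static dibaryons with $\Delta=3N(k-2)/4$. One of them is the determinant of the shortest path from node $0$ to the far end of the diagram, which has length $k-2$. For $D_5$ there are $32$ such operators, with $\Delta=9N/4$.

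\subsection{Generators}

Finally we show that
\begin{equation}
\cC_N(\theta+\theta')=\cC_N(\theta)\,\cC_N(\theta')
\label{product}
\end{equation}
whenever $\theta$ and $\theta'$ lie in the same closed Weyl chamber. This holds for all $ADE$ types.

Use the resolution for that chamber, and take any finite dimensional space of sections that generates $L_{\theta+\theta'}$. A general member $s$ has $(\theta+\theta',\alpha_j)$ simple zeros on $C_j$, and none where two curves meet.

Now complete $R$ at the tip. The divisor of $s$ is proper with finite closed fiber, so it is finite over the completed ring. By Hensel's lemma it splits into disjoint pieces, one through each zero. Over the completed ring, line bundles on the resolution are determined by their degrees on the $C_j$ \cite{VdBflop}. Sorting the pieces into two groups therefore gives $s=s's''$, with $s'$ and $s''$ in the completions of $P_\theta$ and $P_{\theta'}$.

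Each homogeneous component of $s^{\otimes N}=s'^{\otimes N}s''^{\otimes N}$ thus lies in $S^NP_\theta\cdot S^NP_{\theta'}$. These components span $S^NP_{\theta+\theta'}$, so (\ref{product}) holds modulo $J$. Since $J$ has positive degree, Nakayama's lemma gives (\ref{product}) itself.

The ring $\cC_N$ is therefore generated by the mesons and by the dibaryons whose charges are Weyl images of fundamental weights. For the conifold these are the dibaryons of baryon number $\pm1$. A special case of this last statement was recently proved in \cite{CCK}.

\section{Remarks}

Two properties of the cone are responsible for the count (\ref{main}). Because $\cA$ has global dimension three, every divisor is a determinant that is linear in its defining equation. Because $H^1(U,\cO_U)=0$, that determinantal form is rigid, and all other determinants of the same charge reduce to it.

Several questions remain open. In theories with anomalous $U(1)$'s we have determined one sector for each divisor class, and the image of the whole ring under restriction. We have not proved the finer conjecture of \cite{BFHVZ}, which gives a separate symmetric product for every anomalous charge. Nor have we derived the identifications in (\ref{cox}) from instanton effects. Neither issue arises for the generalized conifolds.

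We have found generators for the nilpotent operators but have not counted them at finite $N$. They vanish on every classical vacuum, and it is natural to expect that the operators (\ref{nil}) describe closed string modes and not shapes of the brane. It would also be interesting to include gauginos and derivatives, and to allow singularities that are not isolated, where the proof of (\ref{rigid}) does not apply.

\end{document}
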